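\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\fD}{\mathfrak D}\newcommand{\sK}{\mathsf K}
\newcommand{\sW}{\mathsf W}\newcommand{\ld}{\Lambda}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bC}{\mathbb C}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\Mor}{Mor}
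\DeclareMathOperator{\Irr}{Irr}

\title{Mixed state topological order without Haag duality\\ for the final state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ogata proved that a finite-depth quantum channel on a two-dimensional spin system induces a faithful braided tensor functor from the superselection sectors of the final state to those of the initial state, provided both states satisfy approximate Haag duality. We remove the assumption on the final state and weaken the one on the initial state to a form of essential duality. This condition is inherited under such channels, while approximate Haag duality is not. The assumption on the initial state cannot be dropped: a pure state without nontrivial sectors can decohere to a state with a fermion. For factor states we also show that the functor reflects the existence of conjugates, and that on objects with conjugates its failure to be full is measured by a homogeneous space of a compact group.
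\end{abstract}

\section{Introduction}

The topological order of a two-dimensional mixed state is expected to be described by a braided tensor category whose braiding may be degenerate \cite{EC,SP,WWW,Wen}. Building on the sector theory of pure states \cite{N,O1}, Ogata \cite{O2} constructed such a category for every state satisfying a mixed-state version of approximate Haag duality. The main theorem of \cite{O2} concerns a state $\omega_2$ obtained from $\omega_1$ by a finite-depth channel, or by a finite-time interaction with an environment in a product state. If \emph{both} states satisfy approximate Haag duality, it gives a faithful braided tensor functor from the category of $\omega_2$ to that of $\omega_1$. Monotonicity of the $S$-matrix and of the twists was deduced from it in \cite{O3}, under the same two assumptions.

The two assumptions are of a different nature. The initial state is typically a model for which duality is known. The final state depends on the noise, and the theorem asks for a new proof of duality for each channel. In this paper we show that no assumption on the final state is needed, although approximate Haag duality can be destroyed by a channel. We also show that the theorem becomes false if nothing is assumed about the initial state.

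The functor need not be full. The classical loop state has nontrivial sectors but can be prepared from a product state \cite{EC,Sang,O3}. We prove that, for sectors with conjugates, transparent bosons are the only source of this phenomenon.

\subsection{Quantum spin systems and cones}

Further notation is collected in Appendix \ref{app}. A quantum spin system is a UHF algebra $\cA=\bigotimes_{z\in\bZ^2}\mathrm M_d$ with $d\ge2$. For $X\subset\mathbb R^2$, the subalgebra of the sites in $X$ is $\cA_X$. A cone is a set
\[
\ld=\ld_{a,\theta,\zeta}=a+\{t(\cos\beta,\sin\beta): t>0,\ |\beta-\theta|<\zeta\},\qquad 0<\zeta<\pi .
\]
We write $\arg\ld$ for the closed arc $[\theta-\zeta,\theta+\zeta]\subset S^1$, and set $\ld_\varepsilon=\ld_{a,\theta,\zeta+\varepsilon}$ and $\ld(t)=\ld+t(\cos\theta,\sin\theta)$. We write $\ld\perp\Gamma$ if $\ld\cap\Gamma=\emptyset$ and $\arg\ld\cap\arg\Gamma=\emptyset$.

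The cone $\ld(t)$ decreases with $t$. It misses a given bounded set for large $t$ and contains it for large $-t$. The set $\ld\cap\Gamma$ is bounded if the two arcs are disjoint, and $\ld\setminus\Gamma$ is bounded if $\arg\ld$ lies in the interior of $\arg\Gamma$. We use these facts without comment.

\subsection{Essential duality}

Let $\omega$ be a state on $\cA$ with GNS representation $(\cH,\pi)$. Set
\[
\cN=\pi(\cA)'',\qquad \cD(X)=\cD_\omega(X)=\pi(\cA_{X^c})'\cap\cN .
\]
\emph{Approximate Haag duality} in the sense of \cite{O2} is the following condition. For $0<\zeta<\pi$ and $0<\varepsilon<(\pi-\zeta)/4$ there are $R\ge0$ and a function $f$ decreasing to $0$ such that, for each cone $\ld$ of half-angle $\zeta$, some unitary $U\in\cN$ satisfies
$\cD(\ld)\subset U\pi(\cA_{\ld_\varepsilon(-R)})''U^*$
and lies within distance $f(t)$ of a unitary in $\pi(\cA_{\ld_{2\varepsilon}(-t)})''$ for all $t\ge0$.

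We replace it by a relative version of the essential duality of Roberts \cite{R}.

\begin{defn}
The state $\omega$ satisfies \emph{essential duality} if $\cD(\ld)$ and $\cD(\Gamma)$ commute whenever $\ld\perp\Gamma$.
\end{defn}

Approximate Haag duality implies essential duality (Lemma \ref{ahd}).

\subsection{Superselection sectors}

We use the sectors of \cite{O2}. For a $*$-homomorphism $\rho:\cA\to B(\cH)$, not necessarily unital, and a cone $\ld$, put
\[
\cV_{\rho\ld}=\{V\in\cN:\ VV^*=\rho(1),\ \ V\pi(A)=\rho(A)V\text{ for all }A\in\cA_{\ld^c}\}.
\]
We call $\rho$ a \emph{sector} if $\cV_{\rho\ld}\ne\emptyset$ for every cone $\ld$. Then $\rho(\cA)\subset\cN$. It is \emph{localized} in $\ld$ if $\rho(A)=\pi(A)\rho(1)$ for $A\in\cA_{\ld^c}$, that is, if $\rho(1)\in\cV_{\rho\ld}$. The morphisms are
\[
(\rho,\sigma)=\{R\in\cN:\ R=\sigma(1)R\rho(1),\ \ R\rho(A)=\sigma(A)R\text{ for all }A\in\cA\}.
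\]
Fix a cone $\ld_0$. For every state $\omega$, the sectors localized in $\ld_0$ form a $C^*$-category $C_{\omega,\ld_0}$. We admit the zero sector, and we do not require tensor units to be irreducible.

We say that $\omega$ has \emph{properly infinite cone algebras} if every $\pi(\cA_\ld)''$ is properly infinite. This holds for $\omega\otimes\psi$ whenever $\psi$ is a pure product state of a second spin system.

\subsection{Main results}

\begin{thm}\label{cat}
Let $\omega$ satisfy essential duality and have properly infinite cone algebras. Then $C_{\omega,\ld_0}$ is a strict braided $C^*$-tensor category. If $\omega$ satisfies approximate Haag duality, the tensor product and the braiding are those of \cite{O2}.
\end{thm}

\begin{defn}\label{loc}
An automorphism $\alpha$ of a spin system $\cA$ is \emph{cone-local} if, for $\beta\in\{\alpha,\alpha^{-1}\}$, every cone $\ld$ and every small $\delta>0$, there is a unitary $v\in\cA$ with $v\cA_{(\ld_\delta)^c}v^*\subset\beta(\cA_{\ld^c})$. We write $\omega_1\to\omega_2$ if
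\[
\omega_2=(\omega_1\otimes\psi_1)\circ\alpha|_{\cA}
\]
for a pure product state $\psi_1$ of a spin system $\cB_1$ and a cone-local automorphism $\alpha$ of $\cA\otimes\cB_1$.
\end{defn}

The approximately factorizable automorphisms used in \cite{O2} are cone-local. Indeed, they and their inverses have the form $\Ad v\circ\Xi\circ(\alpha_\ld\otimes\alpha_{\ld^c})$, where $v$ is a unitary of the spin system and $\Xi$ acts inside $\ld_\delta$. In particular $\omega\to\omega\circ\Phi$ for every finite-depth channel $\Phi$.

From now on we fix a pure product state $\psi$ of a further spin system and write $C_i=C_{\omega_i\otimes\psi,\ld_0}$.

\begin{thm}\label{main}
Let $\omega_1$ satisfy essential duality, for instance approximate Haag duality, and let $\omega_1\to\omega_2$. Then $\omega_2$ satisfies essential duality, $C_1$ and $C_2$ are braided $C^*$-tensor categories, and there is a faithful unitary braided tensor functor $F:C_2\to C_1$.
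\end{thm}

This contains the main theorem of \cite{O2}. The next result shows that the extension is strict, and that the remaining assumption cannot be deleted. A superscript $f$ denotes the full subcategory of objects with conjugates.

\begin{thm}\label{sharp}
\begin{enumerate}
\item[(i)] For every nontrivial finite group $G$ there are a pure product state $\omega_1$ and a finite-depth channel $\Phi$ such that $\omega_2=\omega_1\circ\Phi$ violates approximate Haag duality, $C_2^f\simeq\Rep G$, and $F$ is the forgetful functor to Hilbert spaces.
\item[(ii)] There are a pure state $\omega_1$ and a finite-depth channel $\Phi$ such that $\omega_2=\omega_1\circ\Phi$ satisfies approximate Haag duality, but there is no braided tensor functor $C_2\to C_1$, whichever braided tensor structure is put on the linear category $C_1$.
\end{enumerate}
\end{thm}

We turn to fullness. An object is \emph{transparent} if its monodromy with every object is the identity. Let $\cT_i\subset C_i^f$ consist of the \emph{transparent bosons}, the objects that are transparent in $C_i$ and have trivial twist. We call $C_1$ \emph{rational} if $\Irr C_1^f$ is finite and every nonzero object of $C_1$ has a nonzero subobject in $C_1^f$.

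\begin{thm}\label{full}
In Theorem \ref{main}, suppose that $\omega_1$ is a factor state.
\begin{enumerate}
\item[(i)] An object $\rho\in C_2$ has a conjugate if and only if $F\rho$ has one. In that case $F$ preserves its dimension and twist.
\item[(ii)] There are a compact group $G$, a closed subgroup $H$ and a braided equivalence $\cT_2\simeq\Rep G$, $\tau\mapsto E_\tau$, such that for all $\rho,\sigma\in C_2^f$
\begin{equation}\label{formula}
\Mor_{C_1}(F\rho,F\sigma)\cong\bigoplus_{\tau\in\Irr\cT_2}\Mor_{C_2}(\rho\otimes\tau,\sigma)\otimes E_\tau^H .
\end{equation}
Here $E_\tau^H$ is the space of $H$-fixed vectors. The functor $F$ is full on $C_2^f$ if and only if $H=G$.
\item[(iii)] If $C_1$ is rational, then $F$ is full on all of $C_2$ if and only if it maps $\Mor(1,\tau)$ onto $\Mor(F1,F\tau)$ for every transparent $\tau\in C_2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{two}
Let $\omega_1$ be a factor state with essential duality such that $\Irr C_1^f$ is finite and the unit is the only irreducible object of $\cT_1$. If $\omega_1\to\omega_2$ and $\omega_2\to\omega_1$, then $C_2^f\simeq C_1^f\boxtimes\Rep G$ as braided $C^*$-tensor categories, for a compact group $G$.
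\end{cor}

Nothing is assumed about the rigidity or the size of $C_2$. For braided \emph{fusion} categories, Theorem \ref{full}(ii) is known \cite[Proposition 3.22, Corollaries 3.24 and 3.26]{DMNO}. The description of a subsystem by a homomorphism of compact gauge groups goes back, in quantum field theory, to \cite{CDR}. We do not prove a converse of Theorem \ref{main}, and we do not determine which infinite groups $G$ occur.

Section \ref{s2} constructs the category. Sections \ref{s3} and \ref{s4} treat subsystems and stabilization, and Section \ref{s5} completes the proof of Theorem \ref{main}. Theorem \ref{full} and Corollary \ref{two} are proved in Section \ref{s6}, and Theorem \ref{sharp} in Section \ref{s7}.

\section{Construction of the braided $C^*$-tensor category}\label{s2}

\subsection{Preparation}

For $\cQ\subset B(\cH)$, let $\langle\cQ\rangle$ be the $C^*$-algebra generated by $\cQ$ and $\pi(\cA)$. An algebra containing a unital matrix subalgebra is spanned by the products of that subalgebra with its relative commutant. Hence
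\begin{equation}\label{finite}
X\setminus Y\text{ bounded}\quad\Longrightarrow\quad
\pi(\cA_X)''\subset\langle\pi(\cA_Y)''\rangle,\quad \cD(X)\subset\langle\cD(Y)\rangle .
\end{equation}
Lemma \ref{avg} abstracts an argument of \cite[Lemma 2.2, Remark 2.6]{Liu}, where the equivalence in Lemma \ref{ahd} was found.

\begin{lem}\label{avg}
Let $\cQ$ be a $C^*$-algebra with $\pi(\cA_{X^c})\subset\cQ\subset\pi(\cA_X)'$. Then $\langle\cQ\rangle\cap\pi(\cA_X)'=\cQ$.
\end{lem}
\begin{proof}
An element $x\in\langle\cQ\rangle$ is a norm limit of elements of $\operatorname{span}\cQ\,\pi(\cA_Z)$ with $Z\subset X$ finite. Averaging over conjugation by the unitaries of $\pi(\cA_Z)$ is a contraction that maps this span into $\cQ$. It fixes $x$ if $x\in\pi(\cA_X)'$.
\end{proof}

\begin{lem}\label{ahd}
Approximate Haag duality is equivalent to
\begin{equation}\label{exact}
\cD(\ld)\subset\pi(\cA_{\ld_\varepsilon})''\quad\text{for all cones $\ld$ and all small $\varepsilon>0$},
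\end{equation}
and it implies essential duality.
\end{lem}
\begin{proof}
Approximate Haag duality with the angle $\varepsilon/3$, together with \eqref{finite}, gives $\cD(\ld)\subset\langle\pi(\cA_{\ld_\varepsilon})''\rangle$. Lemma \ref{avg} with $X=(\ld_\varepsilon)^c$ yields \eqref{exact}. For the converse take $U=1$ and $R=0$.

Let $\ld\perp\Gamma$. For small $\varepsilon$ the sets $\ld_\varepsilon\cap\Gamma\cap\bZ^2$ are finite. They decrease to the empty set because $\Gamma$ is open, so they are eventually empty. Thus \eqref{exact} gives $\cD(\ld)\subset\pi(\cA_{\Gamma^c})''\subset\cD(\Gamma)'$.
\end{proof}

We have $\cV_{\rho\ld}\subset\cV_{\rho\Gamma}$ for $\ld\subset\Gamma$, and
\begin{equation}\label{basic}
W^*RV\in\cD(\ld)\qquad\text{for }V\in\cV_{\rho\ld},\ W\in\cV_{\sigma\ld},\ R\in(\rho,\sigma).
\end{equation}
For $V\in\cV_{\rho\ld}$, the map $\rho^V=\Ad V^*\circ\rho$ is a sector localized in $\ld$, and $V$ is a unitary morphism from $\rho^V$ to $\rho$.

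For the rest of this section $\omega$ satisfies essential duality. We follow the method of \cite{DHR,BF,O1}, with the algebras $\cD(\ld)$ in place of the cone algebras. For an open arc $I\ne S^1$, the cones with $\arg\ld\subset I$ form a directed family. Let $\fD_I$ be the norm closure of the union of their algebras $\cD(\ld)$. It contains $\pi(\cA)$.

\begin{lem}\label{ext}
For each sector $\rho$ there is a $*$-homomorphism $T^I_\rho:\fD_I\to\cN$ such that
\begin{equation}\label{T}
T^I_\rho(x)=VxV^*\qquad\text{for }\arg\ld\subset I,\ x\in\cD(\ld),\ K\perp\ld,\ V\in\cV_{\rho K}.
\end{equation}
It satisfies $T^I_\rho\circ\pi=\rho$. Its restriction to $\cD(\ld)$ is normal and independent of $I$. Moreover:
\begin{enumerate}
\item[(a)] $RT^I_\rho(x)=T^I_\sigma(x)R$ for $R\in(\rho,\sigma)$ and $x\in\fD_I$.
\item[(b)] If $\rho$ is localized in $K\perp\ld$, then $T^I_\rho(x)=x\rho(1)$ for $x\in\cD(\ld)$.
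\item[(c)] If $\rho$ is localized in $\ld$, then $T^I_\rho(\cD(\ld))\subset\cD(\ld)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x\in\cD(\ld)$, $K\perp\ld$, $V\in\cV_{\rho K}$, $W\in\cV_{\sigma K}$ and $R\in(\rho,\sigma)$. By \eqref{basic} and essential duality, $W^*RV$ commutes with $x$. Therefore
\begin{equation}\label{int}
R\,VxV^*=W(W^*RV)xV^*=WxW^*R .
\end{equation}
The case $R=\rho(1)$ shows that $VxV^*$ does not depend on $V\in\cV_{\rho K}$. It does not depend on $K$ either: if also $K'\perp\ld$, then for large $t$ the cones $K(t)\subset K$ and $K'(t)\subset K'$ lie in a common cone $K''\perp\ld$.

Since $V^*V\in\cD(K)$ commutes with $\cD(\ld)$, formula \eqref{T} defines a normal $*$-homomorphism on $\cD(\ld)$, which maps $\pi(A)$ to $\rho(A)$ for $A\in\cA_\ld$. These maps are compatible with inclusions of cones, so they extend to $\fD_I$.

Property (a) is \eqref{int}, and (b) is the case $V=\rho(1)$. For (c), $T^I_\rho(x)$ commutes with $T^I_\rho(\pi(A))=\pi(A)\rho(1)$ for $A\in\cA_{\ld^c}$, and $\rho(1)$ acts on it as the identity.
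\end{proof}

\subsection{Proof of Theorem \ref{cat}}

Fix an open arc $I_0\supset\arg\ld_0$ whose complement has nonempty interior. In \cite{O2} this complement is the arc of forbidden directions. Call $\ld$ \emph{allowed} if $\arg\ld\subset I_0$, and write $\fD=\fD_{I_0}$ and $T_\rho=T_\rho^{I_0}$.

It is convenient to enlarge the category. Let $C_\omega$ consist of the sectors $\rho$ with $\cV_{\rho\ld}\subset\fD$ for all allowed $\ld$. By \eqref{basic}, it suffices that one such $\cV_{\rho\ld}$ meets $\fD$. Hence $C_\omega$ contains every sector localized in an allowed cone, and the inclusion $C_{\omega,\ld_0}\subset C_\omega$ is an equivalence. The ranges of the objects of $C_\omega$ lie in $\fD$, and so do its morphisms. Taking $K$ allowed in \eqref{T} shows that $T_\rho(\fD)\subset\fD$ for $\rho\in C_\omega$.

\emph{Tensor product.} Set
\[
\rho\otimes\sigma=T_\rho\circ\sigma,\qquad R\otimes S=RT_\rho(S)\qquad(R\in(\rho,\rho'),\ S\in(\sigma,\sigma')).
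\]
For allowed $K$, $V\in\cV_{\rho K}$ and $W\in\cV_{\sigma K}$, Lemma \ref{ext} gives
\begin{equation}\label{prod}
T_\rho(W)V\in\cV_{\rho\otimes\sigma,K}\cap\fD .
\end{equation}
To treat an arbitrary cone $K$, we may assume by Lemma \ref{ext}(a) that $\rho$ and $\sigma$ are localized in $\ld_0$. After shrinking $K$, there is an open arc $I\neq S^1$ containing $\arg K\cup\arg\ld_0$. Then \eqref{prod} holds with $I$ in place of $I_0$. Also $T^I_\rho\circ\sigma=T_\rho\circ\sigma$, because $\sigma(A)\in\cD(\ld_0(-t))$ for local $A$ and large $t$. Thus $\rho\otimes\sigma\in C_\omega$.

Inserting \eqref{prod} into \eqref{T} gives $T_{\rho\otimes\sigma}=T_\rho T_\sigma$. With Lemma \ref{ext}(a), this makes $C_\omega$ a strict tensor category with unit $\pi$. The subcategory $C_{\omega,\ld_0}$ is closed under the product. We have also seen that its tensor structure is the same for every arc $I\supset\arg\ld_0$, so that
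\begin{equation}\label{anyarc}
T^I_{\rho\otimes\sigma}=T^I_\rho T^I_\sigma\qquad(\rho,\sigma\in C_{\omega,\ld_0},\ I\supset\arg\ld_0).
\end{equation}

\emph{Subobjects and sums.} A projection $p\in(\rho,\rho)$ defines the subobject $p\rho(\cdot)$, since $p\cV_{\rho\ld}\subset\cV_{p\rho,\ld}$. Choose isometries $s_{\ld,1},s_{\ld,2}\in\pi(\cA_\ld)''$ with orthogonal ranges. Then $\sum_i\Ad s_{\ld_0,i}\circ\rho_i$ is a direct sum of $\rho_1$ and $\rho_2$. It is a sector by means of the operators $\sum_is_{\ld_0,i}V_is_{\ld,i}^*$ with $V_i\in\cV_{\rho_i\ld}$. This is the only use of proper infiniteness.

\emph{Braiding.} Let $\rho$ and $\sigma$ be localized in allowed cones $\ld_1\perp\ld_2$. By Lemma \ref{ext}(b) and (c), both $\rho\otimes\sigma$ and $\sigma\otimes\rho$ equal $\rho(\cdot)\sigma(1)$ on $\cA_{\ld_1}$, equal $\rho(1)\sigma(\cdot)$ on $\cA_{\ld_2}$, and equal $\pi(\cdot)\rho(1)\sigma(1)$ on the remaining sites. So they coincide. Likewise, if $R$ is a morphism between objects localized in $\ld_1$ and $S$ one between objects localized in $\ld_2$, then
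\begin{equation}\label{comm}
R\otimes S=RS=SR=S\otimes R .
\end{equation}
Now take allowed cones $\ld_1\perp\ld_2$ such that $\arg\ld_2$ precedes $\arg\ld_1$ counterclockwise in $I_0$. For arbitrary $\rho,\sigma\in C_\omega$, choose $V\in\cV_{\rho\ld_1}$ and $W\in\cV_{\sigma\ld_2}$. Regarding them as morphisms from $\rho^V$ and $\sigma^W$, define the unitary morphism
\begin{equation}\label{braid}
\epsilon(\rho,\sigma)=(W\otimes V)(V\otimes W)^*=T_\sigma(V)WV^*T_\rho(W)^* .
\end{equation}
By \eqref{basic} and \eqref{comm}, it is natural in $\rho$ and $\sigma$ and independent of $V$ and $W$. It is therefore unchanged when the cones are shrunk. Any two such ordered pairs of cones are joined by a finite chain of shrinkings and enlargements, so it is independent of the cones. By naturality, the hexagon identities need only be checked for objects localized in $\ld_1$ and $\ld_2$. There every braiding involved is an identity.

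\emph{Comparison with \cite{O2}.} Under \eqref{exact}, $\fD$ is the norm closure of the union of the allowed algebras $\pi(\cA_\ld)''$. So $T_\rho$ is the unique extension of $\rho$ that is normal on these algebras, which is the extension used in \cite{O2}. For $\rho$ localized in $\ld_1=\ld_0$ and $V=\rho(1)$, formula \eqref{braid} becomes
\begin{equation}\label{braid2}
\epsilon(\rho,\sigma)=WT_\rho(W^*).
\end{equation}
Replacing $\ld_2$ by $\ld_2(t)$ with $t\to\infty$ gives the braiding of \cite{O2}. \qed

\section{Subsystems}\label{s3}

Let $\omega$ be a state on $\cA\otimes\cB$ with GNS triple $(\cH,\pi,\Omega)$, and let $\varphi=\omega|_\cA$. Put $\cM=\pi(\cA\otimes\cB)''$ and $\cN=\pi(\cA)''$. The subspace $\overline{\pi(\cA)\Omega}$ is cyclic for $\pi(\cB)\subset\cN'$, so restriction to it is an isomorphism of $\cN$ onto $\pi_\varphi(\cA)''$, as observed in \cite[Section 3]{O2}. We identify these algebras, and thus regard the sectors of $\varphi$ as maps into $\cN$. The following functor is the one considered there.

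\begin{prop}\label{sub}
If $\omega$ satisfies essential duality, then so does $\varphi$. The assignments $R\mapsto R$ and $\rho\mapsto\hat\rho$, where
\[
\hat\rho(A\otimes B)=\rho(A)\pi(B),
\]
define a strict faithful braided tensor functor $C_\varphi\to C_\omega$. Moreover $(\rho,\sigma)=(\hat\rho,\hat\sigma)\cap\cN$ and $(\hat\rho,\hat\sigma)\subset\pi(\cB)'$.
\end{prop}
\begin{proof}
Since $\cN$ commutes with $\pi(\cB)$, we have
\[
\cD_\varphi(\ld)=\cN\cap\cD_\omega(\ld),\qquad \cV_{\rho\ld}\subset\cV_{\hat\rho\ld}.
\]
The first relation shows that essential duality passes to $\varphi$. The second shows that $\hat\rho\in C_\omega$ and, by \eqref{T}, that $T^I_{\hat\rho}$ extends $T^I_\rho$. Hence
\[
(\hat\rho\otimes\hat\sigma)(A\otimes B)=T_{\hat\rho}(\sigma(A)\pi(B))=T_\rho(\sigma(A))\pi(B).
\]
So the tensor products of objects and of morphisms are preserved. The braidings agree because \eqref{braid} can be evaluated with the same $V$ and $W$ in both categories. The last assertions follow from the definition of $\hat\rho$.
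\end{proof}

\section{Stabilization}\label{s4}

Let $\psi$ be any pure product state on $\cB$, with GNS representation $(\cK,\pi_\psi)$. For each region $X$ we have $\cK=\cK_X\otimes\cK_{X^c}$ and $\pi_\psi(\cB_X)''=B(\cK_X)$.

\begin{lem}\label{normal}
Let $\rho$ be a representation of $\cB$ whose restriction to $\cB_{\ld^c}$ is $\pi_\psi$-normal for every cone $\ld$. Then $\rho$ extends to a normal representation of $B(\cK)$.
\end{lem}
\begin{proof}
Let $X$ be a half-plane. Both $X$ and $X^c$ lie in complements of cones. So $\rho$ yields commuting normal representations of $B(\cK_X)$ and $B(\cK_{X^c})$. Normal representations of type I factors are multiples of the identity representation. Hence $\rho$ is a multiple of $\pi_\psi$.
\end{proof}

The next proposition strengthens the stabilization theorem of \cite{O2}, which requires $\omega$ to be pure or to have been stabilized once already.

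\begin{prop}\label{stab}
If $\omega$ satisfies essential duality, then so does $\omega\otimes\psi$. If in addition $\omega$ has properly infinite cone algebras, the functor $C_\omega\to C_{\omega\otimes\psi}$ of Proposition \ref{sub} is an equivalence.
\end{prop}
\begin{proof}
Here $\cM=\cN\bar\otimes B(\cK)$ and
\begin{equation}\label{Dstab}
\cD_{\omega\otimes\psi}(\ld)=\cD_\omega(\ld)\bar\otimes B(\cK_\ld).
\end{equation}
This proves the first claim. The functor is full because $\cM\cap(1\otimes B(\cK))'=\cN$.

Let $\rho$ be a sector of $\omega\otimes\psi$. By Lemma \ref{normal}, $\rho|_\cB$ extends to a normal homomorphism $\tilde\rho:B(\cK)\to\cM$. Let $e_{ij}$, $i,j\ge0$, be matrix units of $B(\cK)$. The projection $p=\tilde\rho(e_{00})$ commutes with $\rho(\cA)$.

For each cone $\ld$, choose isometries $s_{\ld,i}\in\pi_\omega(\cA_\ld)''$ with orthogonal ranges, and put $S_\ld=\sum_is_{\ld,i}\otimes e_{0i}$. This is an isometry in $\cM$ with range projection below $1\otimes e_{00}$, and it commutes with $\pi_\omega(\cA_{\ld^c})\otimes1$. Pick $V_{\rho\ld}\in\cV_{\rho\ld}$, and define $\gamma:\cA\to\cN$ and $V_\ld\in\cN$ by
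\[
\gamma(A)\otimes e_{00}=S_{\ld_0}\,p\rho(A)S_{\ld_0}^*,\qquad
V_\ld\otimes e_{00}=S_{\ld_0}\,pV_{\rho\ld}S_\ld^* .
\]
Then $\gamma$ is a $*$-homomorphism and $V_\ld\in\cV_{\gamma\ld}$, so $\gamma$ is a sector of $\omega$. The operator
\[
U=\sum_i\tilde\rho(e_{i0})S_{\ld_0}^*(1\otimes e_{0i})\in\cM
\]
satisfies $U^*U=\gamma(1)\otimes1$, $UU^*=\rho(1)$ and $U(\gamma(A)\otimes e_{kl})=\rho(A)\tilde\rho(e_{kl})U$. Thus $\hat\gamma\cong\rho$. Finally, $\gamma$ is isomorphic to a sector localized in $\ld_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\begin{prop}\label{auto}
Let $\alpha$ be a cone-local automorphism of $\cA$. If $\omega$ satisfies essential duality, then so does $\omega\alpha$. The assignments $\rho\mapsto\rho\alpha$ and $R\mapsto R$ define a strict isomorphism $C_\omega\to C_{\omega\alpha}$ of braided tensor categories.
\end{prop}
\begin{proof}
We realize $\omega\alpha$ in $(\cH,\pi\alpha)$ and mark the associated objects with a superscript $\alpha$. For $v$ as in Definition \ref{loc} with $\beta=\alpha$, and any $*$-homomorphism $\rho:\cA\to\cN$,
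\begin{equation}\label{move}
\cD^\alpha(\ld)\subset\pi(v)\cD(\ld_\delta)\pi(v)^*,\qquad
\rho(v)^*\,\cV^\alpha_{\rho\alpha,\ld}\,\pi(v)\subset\cV_{\rho\ld_\delta}.
\end{equation}
The corresponding inclusions hold with $\omega$ and $\omega\alpha$ exchanged. Hence $\fD^\alpha=\fD$, and $\rho\mapsto\rho\alpha$ is a bijection on objects. The morphism spaces are equal.

Let $\ld\perp\Gamma$. For small $\delta$ there is a cone $K\perp\Gamma_\delta$ with $\arg\ld_\delta$ in the interior of $\arg K$. Then
\[
\cD^\alpha(\ld)\subset\langle\cD(K)\rangle\subset\langle\cD(\Gamma_\delta)'\rangle\subset\langle\cD^\alpha(\Gamma)'\rangle .
\]
The first inclusion follows from \eqref{move} and \eqref{finite}, the second from essential duality, and the third from taking commutants in \eqref{move} for $\Gamma$. Apply Lemma \ref{avg} to the representation $\pi\alpha$, with $X=\Gamma$ and $\cQ=\cD^\alpha(\Gamma)'$. As $\cD^\alpha(\ld)$ commutes with $\pi\alpha(\cA_\Gamma)$, we get $\cD^\alpha(\ld)\subset\cD^\alpha(\Gamma)'$. This is essential duality for $\omega\alpha$.

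To compare the tensor structures, let $W_t\in\cV^\alpha_{\rho\alpha,\ld(t)}$ for $t\ge0$. The distance from $\alpha^{-1}(v)$ to $\cA_{\ld(t)^c}$ tends to zero. Hence \eqref{move} gives
\begin{equation}\label{close}
Y_t:=\rho(v)^*W_t\pi(v)\in\cV_{\rho\ld_\delta},\qquad \|Y_t-W_t\|\to0 .
\end{equation}
Let $x\in\cD(\Gamma)$ with $\Gamma$ allowed. Choose $\ld$ and $\delta$ with $\arg\ld_\delta\cap I_0=\emptyset$ and $\ld_\delta\perp\Gamma$. Every allowed cone is $\perp\ld(t)$ for large $t$, so \eqref{T} shows that $\Ad W_t\to T^\alpha_{\rho\alpha}$ pointwise in norm on $\fD^\alpha$. On the other hand $Y_txY_t^*=T_\rho(x)$ for all $t$. Thus $T^\alpha_{\rho\alpha}=T_\rho$, and the tensor products agree.

Finally, choose $\ld_1$, $\ld_2$ and $\delta$ so that $(\ld_1)_\delta$ and $(\ld_2)_\delta$ may be used in \eqref{braid}. The right side of \eqref{braid} is norm continuous in $V$ and $W$. Applying \eqref{close} to $\rho$ in $\ld_1$ and to $\sigma$ in $\ld_2$ gives $\epsilon^\alpha(\rho\alpha,\sigma\alpha)=\epsilon(\rho,\sigma)$.
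\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\tilde\omega=(\omega_1\otimes\psi_1)\alpha$. By Propositions \ref{stab}, \ref{auto} and \ref{sub}, essential duality passes in turn from $\omega_1$ to $\omega_1\otimes\psi_1$, to $\tilde\omega$, and to $\omega_2$. It also holds for the products of these states with $\psi$. So Theorem \ref{cat} applies to $C_1$ and $C_2$. The automorphism $\alpha\otimes\id$ is cone-local, and we let $F$ be the composite
\begin{equation}\label{F}
C_2\simeq C_{\omega_2\otimes\psi}\longrightarrow C_{\tilde\omega\otimes\psi}\cong C_{\omega_1\otimes\psi_1\otimes\psi}\simeq C_{\omega_1\otimes\psi}\simeq C_1 .
\end{equation}
The arrow is given by Proposition \ref{sub} and the isomorphism by Proposition \ref{auto}. The equivalence that follows it is Proposition \ref{stab}, applied to $\omega_1\otimes\psi$.
\end{proof}

\section{Proof of Theorem \ref{full}}\label{s6}

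By \eqref{F}, it suffices to study the functor of Section \ref{s3}. So let $\omega$ be a factor state on $\cA\otimes\cB$ with essential duality, and let $\varphi=\omega|_\cA$ have properly infinite cone algebras. The center of $\cN$ is contained in that of $\cM$, so $\cN$ is a factor too.

\subsection{Conjugates}

The first lemma is a special case of an argument in \cite[Section 2]{O2}.

\begin{lem}\label{iso}
If $\rho$ is a nonzero sector of $\varphi$ or of $\omega$, then each $\cV_{\rho\ld}$ contains an isometry. In particular, $\rho$ is isomorphic to a unital sector localized in $\ld_0$.
\end{lem}
\begin{proof}
The center of $\cD(\ld)$ commutes with the observables in $\ld$ and in $\ld^c$, so $\cD(\ld)$ is a factor. Take disjoint cones $K,K'\subset\ld$ and $V\in\cV_{\rho K}$. The nonzero projection $V^*V\in\cD(K)$ commutes with the properly infinite cone algebra of $K'$. It is therefore infinite in $\cD(\ld)$. As $\cH$ is separable, $V^*V=uu^*$ for an isometry $u\in\cD(\ld)$. Then $Vu\in\cV_{\rho\ld}$ is an isometry.
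\end{proof}

\begin{prop}\label{conj}
If $\hat\rho$ has a conjugate in $C_\omega$, then $\rho$ has a conjugate in $C_\varphi$, and $\rho$ and $\hat\rho$ have the same dimension and twist.
\end{prop}
\begin{proof}
The algebra $(\rho,\rho)\subset(\hat\rho,\hat\rho)$ is finite-dimensional. So we may assume that $\rho$ is irreducible, and by Lemma \ref{iso} that it is unital and localized in $\ld_0$. Let $\sigma$ be a conjugate of $\hat\rho$, unital and localized in $\ld_0$. Let $R\in(\pi,\sigma\otimes\hat\rho)$ and $\bar R\in(\pi,\hat\rho\otimes\sigma)$ be a standard solution of the conjugate equations. Both lie in $\cD_\omega(\ld_0)$.

Let $\Gamma\supset\ld_0$ be any cone, not necessarily allowed. We use Lemma \ref{ext} with an arc $I\supset\arg\Gamma$ and omit $I$ from the notation. Then $T_{\hat\rho}$ and $T_\sigma$ are normal endomorphisms of $\cD_\omega(\Gamma)$. By \eqref{anyarc}, Lemma \ref{ext}(a) and the conjugate equations,
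\begin{equation}\label{PP}
T_{\hat\rho}(R^*T_\sigma(x))\bar R=T_{\hat\rho}(R^*)\bar Rx=x,\qquad x\in\cD_\omega(\Gamma).
\end{equation}
Put $L(x)=R^*T_\sigma(x)R$.

\emph{Step 1: $L(\cD_\varphi(\Gamma))\subset\cN$.} As in \cite{DHR}, we obtain a left inverse by moving the charge to infinity. Take $K\perp\Gamma$ and unitaries $V_t\in\cV_{\rho K(t)}\subset\cN$. Pass to a subnet along which $V_t^*\bar RV_t$ converges weakly, say to $S\in\cM$. We have $T_{\hat\rho}=\Ad V_t$ on $\cD_\omega(\Gamma)$, so \eqref{PP} gives
\[
V_t^*xV_t=R^*T_\sigma(x)\,V_t^*\bar RV_t\longrightarrow R^*T_\sigma(x)S .
\]
Let $X\in\cA\otimes\cB$ be local, and put $y=T_\sigma(\hat\rho(X))$. Then $\hat\rho(X)$ and $y$ lie in $\cD_\omega(\Gamma(-s))$ for some $s$. For large $t$ we have $K(t)\perp\Gamma(-s)$, and therefore
\[
V_t^*\bar RV_t\,\pi(X)=V_t^*\bar R\hat\rho(X)V_t=V_t^*T_{\hat\rho}(y)\bar RV_t=y\,V_t^*\bar RV_t .
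\]
Thus $S\in(\pi,\sigma\otimes\hat\rho)$. By Frobenius reciprocity, $S=T_\sigma(h)R$ for some $h\in(\hat\rho,\hat\rho)$. We have shown that
\begin{equation}\label{limit}
L(xh)=\text{w-}\lim V_t^*xV_t,\qquad x\in\cD_\omega(\Gamma).
\end{equation}
The right side belongs to $\cN$ whenever $x$ does. It remains to see that $h$ is a nonzero scalar.

On $(\hat\rho,\hat\rho)$, the map $L$ is a faithful trace and \eqref{limit} is a state. Hence $h\ge0$ and $h\neq0$. Now take $x=\epsilon(\rho,\rho)\in\cD_\varphi(\ld_0)$. Naturality gives $xh=T_{\hat\rho}(h)x$, so
\[
L(xh)=hL(x)=h\Theta_{\hat\rho},
\]
where the twist $\Theta_{\hat\rho}$ is unitary. By \eqref{limit}, $h\Theta_{\hat\rho}$ lies in $\cN\cap(\hat\rho,\hat\rho)=(\rho,\rho)=\bC1$. So $h^2$ is a scalar, and hence so is $h$.

\emph{Step 2: construction of the conjugate.} Let $K$ be a cone such that $K\cup\ld_0$ lies in some cone $\Gamma$. Every cone contains such a $K$. Choose a unitary $V_K\in\cV_{\rho K}\subset\cD_\varphi(\Gamma)$, with $V_{\ld_0}=1$, and put $R_K=T_\sigma(V_K^*)R$. For $X\in\cA_{K^c}\otimes\cB$ we have $\pi(X)V_K^*=V_K^*\hat\rho(X)$, and hence
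\begin{equation}\label{RK}
\sigma(X)R_K=R_K\pi(X).
\end{equation}
Let $q$ be the projection onto the closed span of $\sigma(\cA_K)R_K\cH$. This subspace is invariant under $\cM'$ and, by \eqref{RK}, under $\sigma(\cA\otimes\cB)$. So $q\in(\sigma,\sigma)$, and $q$ commutes with the range of $T_\sigma$. From $qR_K=R_K$ we get $qR=R$, and then
\[
q=qT_\sigma(\bar R^*)R=T_\sigma(\bar R^*)R=1 .
\]
Choose a dense sequence $(A_n)$ in the unit ball of $\cA_K$, and isometries $s_n\in\pi(\cA_K)''$ with orthogonal ranges. Put
\[
Y_K=\sum_n2^{-n}\sigma(A_n)R_Ks_n^*=\sum_n2^{-n}T_\sigma(x_n)Rs_n^*,\qquad x_n=\pi(A_n)V_K^*\in\cD_\varphi(\Gamma).
\]
Since $q=1$, the range of $Y_K$ is dense. By \eqref{RK}, $Y_K$ intertwines $\pi$ with $\sigma$ on $\cA_{K^c}\otimes\cB$. So does its polar part $W_K$, and $W_KW_K^*=1$. We write $Y_0$ and $W_0$ when $K=\ld_0$.

By Step 1, the operators $Y_K^*Y_K$, $Y_0^*Y_K$ and $Y_0^*R$ belong to $\cN$. Since $W_K$ is the strong$^*$ limit of $Y_K(|Y_K|+1/n)^{-1}$, it follows that $W_0^*W_K\in\cN$ and $W_0^*R\in\cN$.

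Define $\gamma=\Ad W_0^*\circ\sigma|_\cA$. Then $W_0^*W_K\in\cV_{\gamma K}$ for all $K$ as above. Thus $\gamma$ is a sector of $\varphi$ localized in $\ld_0$, and $W_0$ is a unitary morphism from $\hat\gamma$ to $\sigma$. Consequently
\[
R'=W_0^*R,\qquad \bar R'=T_{\hat\rho}(W_0^*)\bar R
\]
is a standard solution for $\hat\rho$ and $\hat\gamma$. We already know that $R'\in\cN$. By \eqref{PP},
\[
T_{\hat\rho}(Y_0^*)\bar R=\sum_n2^{-n}T_\rho(s_n)x_n^*\in\cN .
\]
Multiply on the left by $T_\rho((|Y_0|+1/n)^{-1})\in\cN$ and let $n\to\infty$. Normality of $T_{\hat\rho}$ on $\cD_\omega(\ld_0)$ gives $\bar R'\in\cN$.

Hence $(R',\bar R')$ solves the conjugate equations for $\rho$ and $\gamma$ in $C_\varphi$. It is standard there too, because $\rho$ is irreducible and $\|R'\|=\|\bar R'\|$. So the dimensions and the twists agree.
\end{proof}

\subsection{Fullness}

\begin{lem}\label{transp}
Let $\rho\in C_\varphi$ and $s\in(\pi,\hat\rho)$. Then $s\in(\pi,\hat\tau)$ for a transparent subobject $\tau=q\rho(\cdot)$ of $\rho$.
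\end{lem}
\begin{proof}
Let $q\in\cN$ be the projection onto the closed span of $\cN's\cH$. This subspace lies in $\rho(1)\cH$ and is invariant under $\rho(\cA)$. So $q\in(\rho,\rho)$. Put $\tau=q\rho(\cdot)$. Then $s\in(\pi,\hat\tau)$.

Let $\sigma\in C_\varphi$, which we may take unital, and let $m=\epsilon(\sigma,\tau)\epsilon(\tau,\sigma)\in\cN$. This is also the monodromy of $\hat\tau$ with $\hat\sigma$. Naturality in $C_\omega$ gives $ms=s$. Since $m$ commutes with $\cN'$, we obtain $m=mq=q=\id_{\tau\otimes\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
(i) Tensor functors preserve conjugates. The rest is Proposition \ref{conj}.

(ii) Let $\cT\subset C_\varphi^f$ be the category of transparent bosons. Let $\cT'\subset C_\omega^f$ consist of all subobjects of the $\hat\tau$ with $\tau\in\cT$. It is a symmetric $C^*$-tensor category with conjugates and trivial twist. By the Doplicher--Roberts theorem, $\cT'\simeq\Rep H$ for a compact group $H$.

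Let $E_\tau$ be the Hilbert space of the representation that corresponds to $\hat\tau$. Then $E$ is a symmetric fiber functor on $\cT$. By Tannaka--Krein duality it identifies $\cT$ with $\Rep G$, where $G$ is the group of unitary monoidal automorphisms of $E$. The action of $H$ defines a continuous homomorphism $H\to G$. It is injective, since every finite-dimensional representation of $H$ is contained in some $E_\tau$. By construction, $(\pi,\hat\tau)\cong E_\tau^H$.

For $\rho,\sigma\in C_\varphi^f$, decompose $\bar\rho\otimes\sigma$ into irreducible objects. Frobenius reciprocity gives
\[
(\hat\rho,\hat\sigma)\cong\bigoplus_{\tau\in\Irr C_\varphi^f}(\rho\otimes\tau,\sigma)\otimes(\pi,\hat\tau).
\]
Suppose that $\tau$ is irreducible and $0\ne s\in(\pi,\hat\tau)$. Then $\tau$ is transparent by Lemma \ref{transp}. Its twist is a scalar, equal to that of $\hat\tau$, and $\Theta_{\hat\tau}s=s$ by naturality. So $\tau\in\cT$, which proves \eqref{formula}.

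By \eqref{formula}, the functor is full on $C_\varphi^f$ exactly when $E_\tau^H=0$ for all nontrivial $\tau\in\Irr\cT$. By the Peter--Weyl theorem this means that $G/H$ is a point.

(iii) The condition is clearly necessary. Assume that it holds. By Lemma \ref{transp}, $(\pi,\hat\kappa)\subset\cN$ for every $\kappa\in C_\varphi$.

Let $\rho,\sigma\in C_\varphi$. By rationality, $(\hat\rho,\hat\sigma)$ is the weakly closed span of the operators $u'u^*$, where $a\in\Irr C_\omega^f$ and $u\in(a,\hat\rho)$, $u'\in(a,\hat\sigma)$ are isometries. In a fusion category, $\bar a$ is a subobject of $a^{\otimes n}$ for some $n\ge1$. So there is an isometry $w\in(\bar a,\hat\kappa)$ with $\kappa=\rho^{\otimes n}$. The operators
\[
r=(w\otimes u)R_a\in(\pi,\hat\kappa\otimes\hat\rho),\qquad
\bar r=(u'\otimes w)\bar R_a\in(\pi,\hat\sigma\otimes\hat\kappa)
\]
lie in $\cN$, and are thus morphisms of $C_\varphi$. By the conjugate equations,
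\[
u'u^*=(\id_\sigma\otimes r^*)(\bar r\otimes\id_\rho)\in\cN .
\]
Hence $(\hat\rho,\hat\sigma)\subset\cN$, and the functor is full.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
The state $\omega_2$ is a factor state with essential duality. So $\omega_2\to\omega_1$ gives a functor $F':C_1\to C_2$, which is full on $C_1^f$ by Theorem \ref{full}(ii). If an irreducible $\tau\in\cT_2$ is a subobject of some $F'a$ with $a\in C_1^f$, then $\tau\cong F'c$ for an irreducible $c$. Faithfulness of $F'$ implies $c\in\cT_1$, so $\tau$ is the unit.

This has two consequences, by Frobenius reciprocity. First, the functor
\[
C_1^f\boxtimes\cT_2\to C_2^f,\qquad a\boxtimes\tau\mapsto F'a\otimes\tau,
\]
which is a braided tensor functor because $\cT_2$ is transparent, is fully faithful. Second, by \eqref{formula}, $FF'$ is fully faithful on $C_1^f$. Since $\Irr C_1^f$ is finite, $FF'$ is an equivalence of $C_1^f$.

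For an irreducible $\rho\in C_2^f$ there is therefore an $a\in C_1^f$ with $\Mor(FF'a,F\rho)\neq0$. By \eqref{formula}, $\rho$ is a subobject of some $F'a\otimes\tau$. So the displayed functor is essentially surjective.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s7}

\subsection{A loop state with a slit}

We use the preparation of classical loop states by random gauge transformations \cite{EC,Sang}, on a modified graph. From the square lattice, remove the edges joining $(n,0)$ to $(n,1)$ for all $n\ge0$. The resulting graph is connected and has one end. Orient each edge $e=(s,t)$ upwards or to the right, and attach it to the site $s$.

The system $\cA$ has a spin $\ell^2(G)$ on each edge, initially in the basis state of the neutral element. This is $\omega_1$. The environment $\cB$ has a spin $\ell^2(G)$ on each vertex, initially in the uniform superposition. Apply the finite-depth circuit of commuting gates
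\[
|g_s,h_e,g_t\rangle\mapsto|g_s,\,g_sh_eg_t^{-1},\,g_t\rangle .
\]
The spins on the removed edges stay idle. Together with $\psi$, they contribute a type I tensor factor to $\cN$ and $\cM$. We count them as part of $\cA$ and suppress this factor in the notation.

The resulting pure state $\tilde\omega$ has GNS space $\cH=L^2(X)$. Here $X$ is the set of configurations $(g,y)$ of vertex and edge variables with $y_e=g_sg_t^{-1}$ for all but finitely many $e$. The measure is Haar measure in $g$ times counting measure in $y$. The algebras $\cB$ and $\cA$ act on the coordinates $g$ and $y$, respectively. The unitaries $(U_kf)(g,y)=f(gk,y)$, $k\in G$, commute with $\cN=\pi(\cA)''$ and normalize $\pi(\cB)$. So $G$ acts on $\tilde\cN=\pi(\cB)'$.

\begin{lem}\label{fix}
$\tilde\cN^G=\cN$.
\end{lem}
\begin{proof}
Let $Q\in\cN$ be the projection onto the configurations for which $y$ has trivial holonomy along every closed path. The graph is connected and has one end. So for such a configuration there is a unique $g'$ with $y_e=g'_sg_t'^{-1}$ for all $e$ and $g'_v=g_v$ for all but finitely many $v$.

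In the coordinates $(g,g')$, the space $Q\cH$ is the infinite tensor product of the spaces $\ell^2(G)\otimes\ell^2(G)$ along maximally entangled vectors, and $\cB$ acts on the first factors. This is the standard representation for the trace of $\cB$. Hence $Q\tilde\cN Q$ is generated by the local operators on the second factors.

Averaging over $G$, we see that $Q\tilde\cN^GQ$ is generated by the operators $\sum_{k\in G}|ak\rangle\langle bk|$ acting on $g'|_Z$, where $Z$ is a finite connected set of vertices and $a,b\in G^Z$. Such an operator is induced by an element of $\cA$. First project onto $y_e=b_sb_t^{-1}$ for the edges within $Z$. Then apply $y_e\mapsto c_sy_ec_t^{-1}$, where $c_v=a_vb_v^{-1}$ on $Z$ and $c_v$ is neutral elsewhere. Thus $Q\tilde\cN^GQ=Q\cN Q$.

As $\cN$ is a factor, there are partial isometries $u_i\in\cN$ with $u_i^*u_i\le Q$ and $\sum_iu_iu_i^*=1$. For $x\in\tilde\cN^G$ we get $x=\sum_{i,j}u_i(u_i^*xu_j)u_j^*\in\cN$.
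\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
By Lemma \ref{normal} and Proposition \ref{auto}, every sector of $\tilde\omega$ is a multiple of $\pi$. For $\rho\in C_2$, let $E_\rho$ be the Hilbert space $(\pi,\hat\rho)$. Then $(\hat\rho,\hat\sigma)=B(E_\rho,E_\sigma)$, and multiplication of operators identifies $E_\rho\otimes E_\sigma$ with $E_{\rho\otimes\sigma}$. By naturality, the braiding becomes the flip.

The space $E_\rho\subset\tilde\cN$ is invariant under $G$, and Lemma \ref{fix} gives $(\rho,\sigma)=(\hat\rho,\hat\sigma)^G$. So $E$ is a fully faithful braided tensor functor from $C_2$ to the unitary representations of $G$. Under this functor, $F$ forgets the action of $G$.

We show that every finite-dimensional unitary representation $u$ occurs. For a self-avoiding infinite path $\ell=(v_0,v_1,\dots)$, put
\[
\xi_\ell(g,y)=\lim_n\,y_{v_0v_1}\cdots y_{v_{n-1}v_n}\,g_{v_n}\in G,
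\]
where reversing an edge inverts $y_e$. The sequence is eventually constant. The limit is unaffected by finite changes of $g$, and $\xi_\ell(gk,y)=\xi_\ell(g,y)k$.

In each cone $\ld$ choose such a path $\ell$, and isometries $s_1,\dots,s_{\dim u}\in\pi(\cA_\ld)''$ with orthogonal ranges. The operators $\Psi_{\ld,j}=\sum_is_i\,u(\xi_\ell)_{ij}$ are isometries with orthogonal ranges. They lie in $\tilde\cN\cap\pi(\cA_{\ld^c})'$ and transform according to $u$. Put
\[
\rho(A)=\sum_j\Psi_{\ld_0,j}\pi(A)\Psi_{\ld_0,j}^*,\qquad V_\ld=\sum_j\Psi_{\ld_0,j}\Psi_{\ld,j}^* .
\]
These operators lie in $\cN$ by Lemma \ref{fix}, and $V_\ld\in\cV_{\rho\ld}$. So $\rho\in C_2$ and $E_\rho\cong u$. Therefore $C_2^f\simeq\Rep G$.

It remains to refute \eqref{exact}. Let $\ld=\ld_{(0,1/2),0,\pi/4}$, and let $\xi_+$ and $\xi_-$ belong to the paths that run to the right from $(1,1)$ and from $(1,0)$. The nonzero projection $P$ onto $\{\xi_+=\xi_-\}$ lies in $\tilde\cN^G$ and commutes with $\pi(\cA_{\ld^c})$. Hence $P\in\cD_{\omega_2}(\ld)$.

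Fix $k\in G$ different from the neutral element. Replace $g_v$ by $g_vk$ for all $v$ with $v_2\ge1$. On each edge $e=(s,t)$ from $\{v_2=0\}$ to $\{v_2=1\}$, replace $y_e$ by $y_eg_tk^{-1}g_t^{-1}$. This is a measure-preserving bijection of $X$.

Because of the slit, all the modified edges have negative first coordinate. So the associated unitary commutes with $\pi(\cA_{\ld_\varepsilon})$ for $\varepsilon<\pi/4$. It replaces $\xi_+$ by $\xi_+k$ and fixes $\xi_-$, so it does not commute with $P$. Thus $P\notin\pi(\cA_{\ld_\varepsilon})''$. The same argument applies to $\omega_2\otimes\psi$.
\end{proof}

\subsection{A fermion created from a state without anyons}

The final state will be the flux-free mixed state of Kitaev's honeycomb model \cite{K}, which is known in the physics literature to carry a fermion \cite{EC,SP,WWW}. The initial state has one unpaired Majorana mode. This choice was suggested by the observation of \cite{WW} that a nonabelian anyon violates Haag duality.

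Draw the honeycomb lattice as a brick wall with vertex set $\bZ^2$ and a qubit at each vertex. Colour the edges $x,y,z$ so that all three colours meet at each vertex. For an edge $e=\{u,v\}$ of colour $a$, put $\sK_e=\sigma^a_u\sigma^a_v$. We add sets of edges modulo $2$.

For a finite set $c$ of edges, let $\sK_c$ be the self-adjoint Pauli string proportional to $\prod_{e\in c}\sK_e$, with some choice of sign. It is a scalar only for $c=\emptyset$, and
\begin{equation}\label{sign}
\sK_c\sK_{c'}=(-1)^{|\partial c\cap\partial c'|}\sK_{c'}\sK_c .
\end{equation}
For infinite $c$, the automorphism $\Ad\sK_c$ is still defined. The plaquette operators $\sW_p=\sK_{\partial p}$ commute with all $\sK_e$. The operator $\sigma_v^a$ anticommutes with $\sW_p$ exactly for the two plaquettes that border the edge of colour $a$ at $v$.

\begin{lem}\label{pauli}
Let $P$ be a finite Pauli string.
\begin{enumerate}
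\item[(a)] If $P$ commutes with all $\sK_e$, it is proportional to a product of the $\sW_p$.
\item[(b)] If $P$ commutes with all $\sW_p$, it is proportional to some $\sK_c$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Put an edge of colour $a$ into $c$ if $P$ anticommutes with $\sigma^a$ at one of its ends. By assumption it then does so at both ends. The set $c$ is a finite cycle, hence a sum of plaquette boundaries, and $P$ is proportional to $\sK_c$.

(b) Let $\chi$ be the finite set of edges $e$ for which $\sK_e$ anticommutes with $P$. At each site, $P$ anticommutes with none or with two of the three Pauli matrices, so $|\chi|$ is even. The set $\chi$ meets each plaquette boundary in an even number of edges. It is therefore the set of edges leaving a finite set $b$ of vertices. Since $|\chi|\equiv3|b|$ modulo $2$, the number $|b|$ is even, and $b=\partial c$ for a finite $c$. By \eqref{sign}, part (a) applies to $P\sK_c$.
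\end{proof}

Let $\Phi=\prod_e\frac12(\id+\Ad\sK_e)$, a channel of depth three. By Lemma \ref{pauli}(a), every state with all $\sW_p=1$ is mapped by $\Phi$ to one and the same state $\omega_2$. It equals $1$ on products of the $\sW_p$ and vanishes on Pauli strings not proportional to such a product.

\begin{lem}\label{fermion}
The state $\omega_2$ satisfies approximate Haag duality. It has a sector $\rho$ localized in $\ld_0$ with $\rho\otimes\rho=\pi$ and $\epsilon(\rho,\rho)=-1$.
\end{lem}
\begin{proof}
The GNS space is spanned by joint eigenvectors of the $\pi(\sW_p)$. The set of fluxes, that is, of plaquettes with eigenvalue $-1$, ranges over the family $\Sigma$ of finite sets of even size. So $\mathcal S=\{\pi(\sW_p)\}''\cong\ell^\infty(\Sigma)$.

The automorphisms $\Ad\sK_c$, with $c$ arbitrary, form a compact abelian group that preserves $\omega_2$. It acts on $\cN$, and by Lemma \ref{pauli}(a) its spectral subspaces are the spaces $\pi(P)\mathcal S$ with $P$ a Pauli string. The algebra $\cD(\ld)$ is invariant. It is therefore the weakly closed span of its elements of the form $\pi(P)f$ with $f\in\mathcal S$.

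Given such an element, choose $s\ge0$ with $P\in\cA_{\ld(-s)}$. Then $f$ commutes with all single-site Pauli operators outside $\ld(-s)$. For large $t$, any two plaquettes not contained in $\ld(-t)$ are joined by a chain of adjacent plaquettes that avoids $\ld(-s)$. So $f$ depends only on the fluxes inside $\ld(-t)$, and $\pi(P)f\in\pi(\cA_{\ld(-t)})''$. By \eqref{finite} and Lemma \ref{avg}, $\pi(P)f\in\pi(\cA_{\ld_\varepsilon})''$. This proves \eqref{exact}.

Let $\ell\subset\ld_0$ be a self-avoiding infinite path starting at a vertex $v$, and put $\rho=\pi\circ\Ad\sK_\ell$. Given a cone $\ld$, take such a path $\ell'\subset\ld$ starting at $v'\ne v$, and a finite path $\eta$ from $v$ to $v'$. The cycle $\ell+\ell'+\eta$ is the boundary of a set $\Pi$ of plaquettes. The product
\[
V=\pi(\sK_\eta)\prod_{p\in\Pi}\pi(\sW_p)
\]
converges strongly to a unitary in $\cN$ that implements $\Ad\sK_{\ell+\ell'}$. So $V\in\cV_{\rho\ld}$, and $\rho$ is a sector. Clearly $\rho\otimes\rho=\pi$.

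Now let $\ld$ be a cone $\ld_2$ as in \eqref{braid2}. Replacing $\Pi$ by its complement if necessary, we may assume that $\Pi$ lies in an allowed cone. On the algebra of that cone $T_\rho$ is normal. By \eqref{sign}, it fixes each $\pi(\sW_p)$ and changes the sign of $\pi(\sK_\eta)$. Hence $\epsilon(\rho,\rho)=VT_\rho(V^*)=-1$.
\end{proof}

We now define the initial state. For each pair $\{v,-v\}$ with $v\in\bZ^2\setminus\{0\}$, choose a half-circle centered at $0$ that joins $v$ to $-v$. Let $\eta_v$ be a lattice path between these points that stays within distance $3$ of the half-circle. For $v=(n,0)$ we use the upper half-circle. Call the operators $\sW_p$ and $\sK_{\eta_v}$ the \emph{generators}. They commute by \eqref{sign}, and no nonempty product of distinct generators is a scalar.

Suppose that a Pauli string commutes with all generators. By Lemma \ref{pauli}(b), it is proportional to some $\sK_c$. By \eqref{sign}, $\partial c\setminus\{0\}$ is a union of pairs $\{v,-v\}$. As $|\partial c|$ is even, $0\notin\partial c$. So the string is proportional to a product of generators.

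It follows that each assignment of signs to the generators is realized by exactly one state, and this state is pure. Let $\omega_1$ be the state in which all signs are $+1$, and let $\pi_1$ be its GNS representation. Then $\omega_1\circ\Phi=\omega_2$.

\begin{lem}\label{trivial}
Let $\rho$ be a unital representation of $\cA$ whose restriction to $\cA_{\ld^c}$ is $\pi_1$-normal for every cone $\ld$. Then $\rho$ is a multiple of $\pi_1$.
\end{lem}
\begin{proof}
Each Pauli string anticommutes with only finitely many generators. So the space of $\pi_1$ is spanned by joint eigenvectors with finitely many signs $-1$.

Fix three narrow cones with axes at mutual angles $2\pi/3$. All but finitely many generators are supported outside at least one of them. Applying normality to these three families, we see that the space of $\rho$ is also spanned by joint eigenvectors with finitely many signs $-1$. Each such vector defines one of the pure states above. It suffices to show that each of these is equivalent to $\omega_1$.

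For $v=(n,0)$, let $\eta_v'$ follow the lower half-circle, and let $\Pi_n$ be the finite set of plaquettes bounded by $\eta_v+\eta'_v$. Every plaquette lies in $\Pi_n$ for large $n$. Put
\[
A_n=\sK_{\eta_v},\qquad A_n'=A_n\prod_{p\in\Pi_n}\sW_p .
\]
Both equal $1$ in $\omega_1$. Their supports follow the upper and the lower half-circle, respectively, and leave every bounded set. So $\pi_1(A_n)$ and $\pi_1(A_n')$ tend strongly to $1$. Each of the two sequences is eventually supported outside a fixed cone. By normality,
\[
\prod_{p\in\Pi_n}\rho(\sW_p)=\rho(A_n)\rho(A_n')\to1\quad\text{strongly}.
\]
Hence each of our eigenvectors has an even number of fluxes.

These fluxes can be removed by a finite Pauli string, which changes only finitely many other signs. Any remaining sign $\sK_{\eta_v}=-1$ is corrected by $\sK_c$, where $c$ is a path from $0$ to $v$. By \eqref{sign}, this affects no other generator. So the state differs from $\omega_1$ by a local unitary.
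\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
By Lemmas \ref{trivial} and \ref{normal}, every sector of $\omega_1\otimes\psi$ is a multiple of the irreducible representation $\pi_1\otimes\pi_\psi$. So each object of $C_1$ with a nonzero commutative endomorphism algebra is isomorphic to that representation. For any braided tensor structure on $C_1$, this applies to the unit and to every invertible object. Thus every invertible object of $C_1$ is isomorphic to the unit, and its self-braiding is the identity.

By Lemma \ref{fermion} and Proposition \ref{sub}, $C_2$ contains an invertible object with self-braiding $-\id$. A linear braided tensor functor would map it to an invertible object of $C_1$ with self-braiding $-\id$. This is impossible.
\end{proof}

\appendix
\section{Notation and standard facts}\label{app}

We write $\Ad V(x)=VxV^*$, and $\bar\otimes$ for the tensor product of von Neumann algebras. The identity morphism of a sector $\rho$ is $\id_\rho=\rho(1)$. The set of isomorphism classes of irreducible objects of $C$ is $\Irr C$. The category of finite-dimensional continuous unitary representations of a compact group $G$, with the flip as braiding, is $\Rep G$. All functors are linear.

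We use the following facts about a $C^*$-tensor category with irreducible unit and unitary braiding \cite{LR,NT}. A conjugate of $\rho$ is an object $\bar\rho$ with morphisms $R\in(1,\bar\rho\otimes\rho)$ and $\bar R\in(1,\rho\otimes\bar\rho)$ such that
\[
(\bar R^*\otimes\id_\rho)(\id_\rho\otimes R)=\id_\rho,\qquad
(R^*\otimes\id_{\bar\rho})(\id_{\bar\rho}\otimes\bar R)=\id_{\bar\rho}.
\]
If $\rho$ has a conjugate, then $(\rho,\rho)$ is finite-dimensional and Frobenius reciprocity holds. For irreducible $\rho$, a solution $(R,\bar R)$ is standard if $\|R\|=\|\bar R\|$. In general, the standard solutions are the direct sums of these. For a standard solution:
\begin{itemize}
\item $\|R\|^2=\|\bar R\|^2$ is the dimension of $\rho$;
\item $x\mapsto R^*(\id_{\bar\rho}\otimes x)R$ is a faithful trace on $(\rho,\rho)$;
\item the twist $\Theta_\rho=(R^*\otimes\id_\rho)(\id_{\bar\rho}\otimes\epsilon(\rho,\rho))(R\otimes\id_\rho)$ is unitary, independent of the standard solution, and natural in $\rho$.
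\end{itemize}
The Doplicher--Roberts theorem \cite{DR} states that a symmetric $C^*$-tensor category with irreducible unit, conjugates, subobjects, direct sums and trivial twist is equivalent to $\Rep G$ for a compact group $G$. In a fusion category, some positive tensor power of each irreducible object contains the unit \cite[Section 3.7]{EGNO}.

\end{document}
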